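\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}_p}

\begin{document}

\title{Absence of critical site percolation in $\Z^2\times\{0,1\}$:\\ a short proof by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Damron, Newman and Sidoravicius showed that critical site percolation on $\Z^2\times\{0,1\}$ has no infinite cluster. This note gives a short proof of their theorem, and of their finite-volume criterion, from Harris's inequality and planar duality. The main idea is to include the exchange of the two layers among the symmetries in the square-root trick. Three layers with periodic boundary conditions are handled in the same way.
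\end{abstract}

\section{Introduction}

The long-standing problem of excluding an infinite cluster in critical bond percolation on $\Z^d$ has recently been solved, following a reduction by Kozma and Nitzan \cite{KN}; see \cite{WY} for a direct proof when $d\geq 3$ and \cite{OAI} for quasi-transitive graphs. An early result in this direction, due to Damron, Newman and Sidoravicius \cite{DNS}, concerns site percolation on the sandwich $S=\Z^2\times\{0,1\}$ with nearest-neighbor edges. The purpose of this note is to give a simpler proof of that result.

As in \cite{DNS}, we use the \emph{thin sandwich property}: two open paths passing over the same point of $\Z^2$ lie in one cluster. The obstacle to a Russo--Seymour--Welsh (RSW) argument is that a path aimed at an already explored crossing may arrive beside it in the wrong layer. We remove this obstacle by symmetry. The images of a crossing under repeated reflection and under the \emph{exchange of the layers} form a wall without holes. A path that meets the wall meets one of the images, so the square-root trick gives a connection to the crossing itself with high probability.

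This observation replaces the forced connections, nested extremal crossings and bootstrap over annuli of \cite{DNS}. Two other approaches are available. Duminil-Copin, Sidoravicius and Tassion \cite{DST} treat bond percolation on all slabs. Their gluing lemma is unnecessary for site percolation on $S$, but their method still needs uniqueness of the infinite cluster, a selection of good scales and a comparison with dependent percolation. Alternatively, after the projection described below, one can apply a general theorem of Baldasso \cite{Bal}, which rests on the multi-scale RSW argument of K\"ohler-Schindler and Tassion \cite{KST}. The crossing bound given here is proved at a single scale, and neither uniqueness nor an earlier RSW theorem is used.

\subsection{Main result and notation}

We speak of \emph{sites} of $S$ and \emph{vertices} of $\Z^2$; the sites $(u,0)$ and $(u,1)$ lie \emph{over} the vertex $u$. Under $\Pp$ the sites are independently open with probability $p$, and $\omega\in\{0,1\}^S$ denotes the configuration. Let $\theta(p)$ be the probability that $(0,0,0)$ belongs to an infinite open cluster, and let $p_c=\sup\{p:\theta(p)=0\}$.

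\begin{thm}[\cite{DNS}]\label{thm: main}
For site percolation on $S$, we have $\theta(p_c)=0$.
\end{thm}

Call an edge $\{u,v\}$ of $\Z^2$ open if $(u,z)$ and $(v,z)$ are both open for some $z\in\{0,1\}$, and closed otherwise. Open paths in $S$ project to open paths in $\Z^2$. Conversely, by the thin sandwich property, every open path in $\Z^2$ with at least one edge lifts to an open path in $S$. By the zero-one law, $\theta(p)>0$ is therefore equivalent to the almost sure existence of an infinite open cluster in $\Z^2$. For integers $a,h\geq1$ put
\[
q(a,h)=\Pp\big([0,a]\times[0,h]\text{ has no open left-right crossing}\big)\ .
\]
This quantity is non-decreasing in $a$, non-increasing in $h$, and a polynomial in $p$.

We rely on two classical facts.
\begin{enumerate}
\item \emph{Harris's inequality} \cite{Harris, Grimmett}: decreasing events are positively correlated under $\Pp$. We use it only through the \emph{square-root trick}: if $D_1,\ldots,D_k$ are decreasing events of equal probability, then $\Pp(D_1)^k\leq\Pp(D_1\cap\cdots\cap D_k)$.
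\item \emph{Duality} \cite[Lemma~3]{BR}: for any states of the edges, a rectangle has an open left-right crossing or a closed dual crossing, but not both. Here a \emph{dual crossing} of a rectangle or horizontal strip is a path of adjacent faces that enters through the top, leaves through the bottom, and stays inside in between. It is \emph{closed} if all the edges it passes through are closed.
\end{enumerate}

Theorem~\ref{thm: main} will follow from a finite-volume criterion.

\begin{thm}\label{thm: criterion}
There is an absolute constant $\e>0$ such that $\theta(p)>0$ whenever
\begin{equation}\label{eq: criterion}
q(a,h)<\e\quad\text{and}\quad q(h,9a)<\e
\end{equation}
for some integers $a,h$ with $1\leq h\leq 3a$.
\end{thm}

Since $q(h,9h)\leq q(h,h)$, the case $a=h=2n$ is the criterion of \cite[Theorem~1.2]{DNS}: percolation occurs if some box $[-n,n]^2\times\{0,1\}$ is crossed from left to right with probability greater than $1-\e$.

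To obtain Theorem~\ref{thm: main}, let $\theta(p)>0$. An open path from $[-n,n]^2$ to the boundary of $[-3n,3n]^2$ contains a crossing, in the short direction, of $[n,3n]\times[-3n,3n]$ or one of its three rotations about the origin. The square-root trick gives
\[
q(2n,6n)^4\leq\Pp\big([-n,n]^2\text{ meets no infinite open cluster}\big)\to0\quad\text{as }n\to\infty\ .
\]
Using this at $n$ and $3n$, we find that \eqref{eq: criterion} holds with $a=2n$ and $h=6n$ for some $n$. By continuity it also holds at some $p'<p$. Then $\theta(p')>0$, so $p>p'\geq p_c$, and Theorem~\ref{thm: main} follows.

Section~2 contains the standard passage from crossings of long rectangles to percolation. Section~3 produces such crossings from \eqref{eq: criterion}.

\section{Long crossings imply percolation}

The following rescaling argument goes back to \cite{ACCFR}; a version with the same constants appears in \cite{Bal}.

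\begin{prop}\label{prop: long}
If $q(3h,h)<1/49$ for some $h\geq1$, then $\theta(p)>0$.
\end{prop}

\begin{proof}
Cover $[0,9h]\times[0,h]$ by the four rectangles $[2ih,(2i+3)h]\times[0,h]$, $0\leq i\leq3$. Open left-right crossings of these, together with open top-down crossings of the three squares where they overlap, contain a crossing of the whole. Hence $q(9h,h)\leq7q(3h,h)$. The edges in disjoint rectangles depend on disjoint sets of sites, so
\[
q(9h,3h)\leq q(9h,h)^2\leq49\,q(3h,h)^2\ .
\]
Iterating, $49\,q(3^{k+1}h,3^kh)\leq[49\,q(3h,h)]^{2^k}$, which is summable in $k$.

Let $Q_k=[0,3^{k+1}h]\times[0,3^kh]$ for even $k$, and exchange the two factors for odd $k$. Almost surely all but finitely many $Q_k$ have an open crossing in the long direction. Such crossings of $Q_k$ and $Q_{k+1}$ intersect, so there is an infinite open cluster.
\end{proof}

\section{An RSW bound}

We now bound crossings in the long direction in terms of crossings in the short direction, as Kesten \cite[Chapter~6]{Kesten} did for planar Bernoulli percolation. Reflecting a lowest crossing is the idea of Russo \cite{Russo} and Seymour and Welsh \cite{SW}, and our conditioning follows Bollob\'as and Riordan \cite[Lemma~4]{BR}. Obtaining long crossings from paths between separated boundary segments is also a known device; see \cite{DT, KST}. We add two things. Exchanging the layers deals with the second layer, and reflecting periodically lets us start from the short direction, which is why uniqueness is not needed.

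\begin{prop}[RSW bound]\label{prop: RSW}
For every $p$ and all integers $a,h\geq1$,
\[
q(9a,h)\leq27\left[q(a,h)+2\,q(h,9a)^{1/1026}\right]^{1/19}\ .
\]
\end{prop}

Theorem~\ref{thm: criterion} follows at once. If $\e$ is small enough, then \eqref{eq: criterion} and $h\leq3a$ give $q(3h,h)\leq q(9a,h)<1/49$, and Proposition~\ref{prop: long} applies.

\begin{proof}[Proof of Proposition~\ref{prop: RSW}]
We work in the strip $H=\Z\times[0,h]$. It is tiled by the successive mirror images $\rho_jR$, $j\in\Z$, of the rectangle $R=[0,a]\times[0,h]$, where
\[
\rho_j(x,y)=\begin{cases}
(x+ja,\,y) & j\text{ even}\ ,\\
((j+1)a-x,\,y) & j\text{ odd}\ .
\end{cases}
\]
Put $m=\lfloor a/3\rfloor$, mark the segments $I=[0,m]\times\{h\}$ and $J=[a-m,a]\times\{h\}$ on the top of $R$, and set
\[
I^*=\bigcup_{|j|\leq9}\rho_jI\ ,\qquad J^*=\bigcup_{|j|\leq9}\rho_jJ\ .
\]
Points of $I^*$ have first coordinate within $m$ of an even multiple of $a$, and points of $J^*$ within $m$ of an odd multiple (see Figure~\ref{fig: wall}). So between any point of $I^*$ and any point of $J^*$ lies one of the $19$ gaps
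\[
M_j=[ja+m,(j+1)a-m]\times\{h\}\ ,\qquad |j|\leq9\ .
\]
Let $F$ be the event that an open path in $H$ joins $I^*$ to $J^*$. The main step, proved below, is the following.

\begin{lem}\label{lem: main}
$\Pp(F^c)\leq q(a,h)+2\,q(h,9a)^{1/1026}$.
\end{lem}

Let $D_j$ be the event that some closed dual crossing of $H$ enters through an edge of $M_j$. These events are decreasing and are translates of one another. If all $19$ occur then $F$ fails, so $\Pp(D_0)^{19}\leq\Pp(F^c)$.

On the other hand, $M_0$ has $a-2m\geq a/3$ edges, so $27$ of its translates cover the edges on the top of $[0,9a]\times[0,h]$. Duality and a union bound give
\[
q(9a,h)\leq27\,\Pp(D_0)\leq27\,\Pp(F^c)^{1/19}\ ,
\]
and the proposition follows from the lemma.
\end{proof}

\begin{figure}[ht]
\centering
\setlength{\unitlength}{.19in}
\begin{picture}(30,8.6)(0,-1.2)
\linethickness{.3pt}
\put(0,0){\line(1,0){30}}
\put(0,6){\line(1,0){30}}
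\multiput(0,0)(6,0){6}{\line(0,1){6}}
\put(0,1){\line(1,0){1.5}}\put(1.5,1){\line(0,1){2}}
\put(1.5,3){\line(1,0){2.5}}\put(4,2){\line(0,1){1}}
\put(4,2){\line(1,0){4}}\put(8,2){\line(0,1){1}}
\put(8,3){\line(1,0){2.5}}\put(10.5,1){\line(0,1){2}}
\put(10.5,1){\line(1,0){1.5}}
\put(18,2){\line(1,0){2}}\put(20,2){\line(0,1){1}}
\put(20,3){\line(1,0){2.5}}\put(22.5,1){\line(0,1){2}}
\put(22.5,1){\line(1,0){3}}\put(25.5,1){\line(0,1){2}}
\put(25.5,3){\line(1,0){2.5}}\put(28,2){\line(0,1){1}}
\put(28,2){\line(1,0){2}}
\linethickness{2pt}
\put(12,1){\line(1,0){1.5}}\put(13.5,1){\line(0,1){2}}
\put(13.5,3){\line(1,0){2.5}}\put(16,2){\line(0,1){1}}
\put(16,2){\line(1,0){2}}
\put(0,6){\line(1,0){2}}
\multiput(4,6)(6,0){4}{\line(1,0){4}}
\put(28,6){\line(1,0){2}}
\linethickness{1pt}
\put(1,5){\line(0,1){1}}\put(1,5){\line(1,0){6}}
\put(7,4){\line(0,1){1}}\put(7,4){\line(1,0){8}}
\put(15,3){\line(0,1){1}}
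\multiput(13,5)(0,.25){4}{\circle*{.14}}
\multiput(13,5)(.25,0){25}{\circle*{.14}}
\multiput(19,4)(0,.25){4}{\circle*{.14}}
\multiput(19,4)(.25,0){33}{\circle*{.14}}
\multiput(27,3)(0,.25){4}{\circle*{.14}}
\put(14.5,2.1){$\gamma$}
\multiput(.6,6.4)(11.5,0){3}{$I^*$}
\multiput(5.6,6.4)(11.5,0){3}{$J^*$}
\put(5.3,-1){$-a$}\put(11.8,-1){$0$}
\put(17.8,-1){$a$}\put(23.6,-1){$2a$}
\end{picture}
\caption{A crossing $\gamma$ of $R$ and its mirror images. The dotted path from $I$ first meets the wall on $\rho_2\gamma$. Its image under $\rho_2^{-1}$ (solid) joins $I^*$ to $\gamma$. If it arrives in the wrong layer, we also exchange the layers.}
\label{fig: wall}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem: main}]
We first locate the start of a top-down crossing. Let $V$ be the event that an open path in $[-9a,9a]\times[0,h]$ joins $I$ to the bottom of $H$. Since $27(m+1)>9a$, the vertices on the top of $[0,9a]\times[0,h]$ are covered by $27$ translates $I+(t,0)$ with $0\leq t\leq9a$. If that rectangle has an open top-down crossing, one of the corresponding translates of $V$ occurs. The square-root trick yields
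\begin{equation}\label{eq: V}
\Pp(V^c)^{27}\leq q(h,9a)\ .
\end{equation}

Next we build the wall. Fix a deterministic left-right crossing $\gamma$ of $R$, and a set $O$ of sites over $\gamma$ that includes at least one site over each vertex of $\gamma$. The map $\varphi(x,y)=(\operatorname{dist}(x,2a\Z),y)$ folds $H$ onto $R$. It sends paths to paths, is the identity on $R$, and satisfies $\varphi\circ\rho_j=\varphi$. The \emph{wall} is
\[
W=\varphi^{-1}(\gamma)\times\{0,1\}=\bigcup_{j\in\Z}(\rho_j\gamma)\times\{0,1\}\ .
\]
Let $A=A(\gamma,O)$ be the event that there is a path of sites $(v_0,\ldots,v_k)$ over $H$, with $k\geq0$, such that
\[
v_0\text{ lies over }I^*\ ,\qquad v_0,\ldots,v_{k-1}\text{ are open and not in }W\ ,\qquad v_k\in O\ .
\]
This event is increasing, and we claim that
\begin{equation}\label{eq: A}
\Pp(A^c)^{38}\leq\Pp(V^c)\ .
\end{equation}

To see this, let $\rho_j$ act on the first two coordinates of $S$, let $\sigma$ exchange the layers, and consider the $38$ automorphisms $g=\rho_j\sigma^s$ with $|j|\leq9$ and $s\in\{0,1\}$. Each preserves $H\times\{0,1\}$ and $W$. Because $O\cup\sigma O=\gamma\times\{0,1\}$, the sets $gO$ cover the part of $W$ over $[-9a,9a]\times[0,h]$.

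Suppose that $V$ occurs. The image under $\varphi$ of a path realizing $V$ crosses $R$ from top to bottom, and so meets $\gamma$. An open lift of this path therefore meets $W$. Stop the lift at its first site in $W$, and choose $g$ so that this site is in $gO$. As $\rho_j^{-1}$ is either $\rho_j$ or $\rho_{-j}$, the image of the stopped path under $g^{-1}$ starts over $I^*$. It ends in $O$, avoids $W$ until then, and is open in the configuration $\omega\circ g$. Thus $\omega\circ g\in A$. The $38$ decreasing events $\{\omega\circ g\notin A\}$ all have probability $\Pp(A^c)$, and we have shown that their intersection lies in $V^c$. This proves \eqref{eq: A}.

Since $27\cdot38=1026$, inequalities \eqref{eq: V} and \eqref{eq: A} give $\Pp(A^c)\leq q(h,9a)^{1/1026}$ for every $\gamma$ and $O$. By the reflection $x\mapsto a-x$, the same bound holds for the event $A'=A'(\gamma,O)$ defined with $J^*$ in place of $I^*$.

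Finally we make $\gamma$ random. Write $U(\gamma)$ for the set of vertices that can be reached from the top of $R$ by a path in $R$ disjoint from $\gamma$. When $R$ has an open left-right crossing, let $\Gamma$ be the lowest one. We need only the standard fact, recalled in the appendix, that $\{\Gamma=\gamma\}$ is determined by the edges of $R$ with no endpoint in $U(\gamma)$. It implies that the event
\[
C(\gamma,O)=\{\Gamma=\gamma\text{ and the set of open sites over }\gamma\text{ is }O\}
\]
depends only on sites over $R\setminus U(\gamma)$. By contrast, the sites $v_0,\ldots,v_{k-1}$ in the definition of $A$ or $A'$ fold to a path from the top of $R$ that avoids $\gamma$. So $A$ and $A'$ depend only on sites over $\varphi^{-1}(U(\gamma))$. This set is disjoint from $R\setminus U(\gamma)$, and hence $A$ and $A'$ are independent of $C(\gamma,O)$.

The events $C(\gamma,O)$ partition the event that $R$ has an open left-right crossing. On $C(\gamma,O)\cap A\cap A'$, the crossing $\gamma$ is open and is joined in $H$ to both $I^*$ and $J^*$ by open paths, so $F$ occurs. Therefore
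\begin{align*}
\Pp(F^c)&\leq q(a,h)+\sum_{\gamma,O}\Pp(C(\gamma,O))\left[\Pp(A(\gamma,O)^c)+\Pp(A'(\gamma,O)^c)\right]\\
&\leq q(a,h)+2\,q(h,9a)^{1/1026}\ .\qedhere
\end{align*}
\end{proof}

For $\Z^2\times\{0,1,2\}$ with periodic boundary conditions, also covered in \cite{DNS}, the sites over a vertex are still pairwise adjacent. Take $\sigma$ to be the cyclic shift of the layers and let $s\in\{0,1,2\}$. Then $38$ becomes $57$ and $1026$ becomes $1539$, and both theorems follow as before.

\appendix
\section{The lowest crossing}

For completeness we derive the property of $\Gamma$ used above from duality. It is a deterministic statement about edges of $\Z^2$, so the dependence between them plays no role.

\begin{prop}
In each edge configuration in which $R$ has an open left-right crossing, one can select such a crossing $\Gamma$ so that, for every $\gamma$, the event $\{\Gamma=\gamma\}$ is determined by the edges of $R$ with no endpoint in $U(\gamma)$.
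\end{prop}

\begin{proof}
Consider only the faces contained in $[0,a]\times[-1,h+1]$. Let $K$ consist of the bottom row of faces and all faces reachable from it through closed edges of $R$. For each set $K_0$, the event $\{K=K_0\}$ is determined by the edges of $R$ that are sides of faces in $K_0$. By duality, $R$ has an open left-right crossing exactly when $K$ misses the top row.

In that case let $\partial K$ be the set of edges of $R$ lying between a face in $K$ and a face not in $K$. These edges are open, and every dual crossing of $R$ passes through one of them. Duality, applied to the configuration whose open edges are exactly $\partial K$, shows that $\partial K$ contains a left-right crossing. Let $\Gamma$ be the first such crossing in a fixed ordering. It is a function of $K$.

It remains to check that no corner of a face in $K$ belongs to $U(\Gamma)$. Otherwise some path in $R$ runs from the top to that corner and avoids $\Gamma$. Continue it through the centers of faces in $K$ until it reaches the bottom of $R$. The continuation meets no edge of $\Gamma\subset\partial K$, so we obtain a top-down curve in $R$ disjoint from a left-right crossing, which is impossible.
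\end{proof}

\end{document}
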